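\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\eee}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\Trel}{T_{\mathrm{relax}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Exp}{\mathrm{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{A Short Proof of the Phase Transition for Glauber Dynamics\\
for Independent Sets on Regular Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Glauber dynamics for the hard-core model with activity
$\lambda=\omega(1+\omega)^b$ on the complete $b$-ary tree with $n$ vertices.
Restrepo, \v{S}tefankovi\v{c}, Vera, Vigoda and Yang proved that its relaxation
time, under the worst boundary condition, changes behavior near the
reconstruction threshold. It is $n^{1+o_b(1)}$ when $\omega\le\ln b/b$, and it
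lies between $n^{1+\delta/2-o_b(1)}$ and $n^{1+\delta+o_b(1)}$ when
$\omega=(1+\delta)\ln b/b$ with $\delta>0$.

We give a short elementary proof of this theorem. The proof also raises the
lower bound to $n^{1+\delta-o_b(1)}$, which matches the upper bound. Both the
simplification and the improvement come from a change of test function: working
up the tree, we guess that a vertex is occupied when \emph{at most one} of its
children is guessed to be occupied.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Trees are a natural setting in which to ask how the phase transitions of a spin
system affect the speed of local Markov chains. For the Ising model~\cite{BKMP}
and for colorings~\cite{TVVY}, the Glauber dynamics on a regular tree slows down
around the reconstruction threshold. Restrepo et al.~\cite{RSVVY} proved a
result of this kind for the hard-core model. This paper gives a simpler proof of
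their theorem and closes the gap between their two exponents.

Let $T_h$ be the complete tree with branching factor $b\ge2$ and height $h\ge2$.
It has root $r$, leaf set $L$, and $n$ vertices, so that $b^h\le n\le 2b^h$. A
boundary condition is a set $\Gamma\subseteq L$. Given an activity $\lambda>0$,
the Gibbs measure $\mu$ gives each independent set $\sigma$ with
$\sigma\cap L=\Gamma$ a probability proportional to $\lambda^{|\sigma|}$. We call
$v$ occupied, and write $\sigma(v)=1$, if $v\in\sigma$. Otherwise $\sigma(v)=0$.

One step of the (heat bath) Glauber dynamics picks one of the $n$ vertices
uniformly at random. If it is a leaf or has an occupied neighbor, nothing
changes. Otherwise it becomes occupied with probability $\lambda/(1+\lambda)$ and
unoccupied with probability $1/(1+\lambda)$. The chain is reversible with respect
to $\mu$, and its relaxation time $\Trel$ is the inverse of its spectral gap.

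We write $\lambda=\omega(1+\omega)^b$ with $\omega>0$. The parameter $\omega$
defines a broadcast process, in which each child of an unoccupied vertex is
occupied with probability $\omega/(1+\omega)$. Reconstruction means that
arbitrarily distant levels of this process retain information about the root. By
Brightwell and Winkler~\cite{BW} and Bhatnagar, Sly and Tetali~\cite{BST}, the
threshold for reconstruction is $\omega=(1+o_b(1))\ln b/b$. This fact explains
the theorem below but is not used in its proof.

Martinelli, Sinclair and Weitz~\cite{MSW} showed that $\Trel=O(n)$ for every
$\lambda$ when the boundary condition is all even or all odd. A slowdown
therefore requires a carefully chosen boundary. Recent work gives $\Trel=O(n)$ on
arbitrary trees for small constant activities~\cite{EHSV,CYYZ}, currently for
$\lambda<\eee^2$. Near the threshold, however, $\lambda$ grows with $b$. We prove
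the following.

\begin{theorem}
\label{thm:main}
The Glauber dynamics on $T_h$ with activity $\lambda=\omega(1+\omega)^b$
satisfies the following bounds, in which $f(b)$ and $g(b)$ are
$O(\ln\ln b/\ln b)$.
\begin{enumerate}
\item\label{part:below}
{\bf If $\omega\le\ln b/b$,} then under every boundary condition
\[
n\ \le\ \Trel\ \le\ O(n^{1+f(b)}).
\]
\item {\bf If $\omega=(1+\delta)\ln b/b$ with $\delta>0$,} then:
\begin{enumerate}
\item\label{part:upper} under every boundary condition,
\[
\Trel=O(n^{1+\delta+f(b)});
\]
\item\label{part:lower} for a suitable sequence of boundary conditions, one for
each $h$,
\[
\Trel=\Omega(n^{1+\delta-g(b)}).
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark*}
The bounds on $\Trel$ are for fixed $b$ and $\omega$ as $h\to\infty$. The error
terms are explicit. Put $d=(1+\delta)\ln b$, with $\delta=0$ in
Part~\ref{part:below}. Then $f(b)=\log_b(2+2d)$, and $g(b)=\log_b(16d^2)$ whenever
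$b\ge\max\{3,2d^2\}$. For the finitely many other $b$ we set $g(b)=\delta$. Thus
$f$ and $g$ are $O(\ln\ln b/\ln b)$ for each $\delta$, uniformly over bounded
ranges of $\delta$.
\end{remark*}

Theorem~\ref{thm:main} contains the main theorem of~\cite{RSVVY}, which has
$\delta/2$ in place of $\delta$ in Part~\ref{part:lower} and has
$f(b)=O((\ln\ln b)^2/\ln b)$. We know of no other proof of their lower bound, and
of no earlier improvement of its exponent.

Our lower bound follows their overall plan. We use their boundary conditions, and
we bound the sensitivity of a recursive guess for the spin at the root. Recursive
guesses were studied by Mossel~\cite{Mossel}, and Berger et al.~\cite{BKMP} used
recursive majority in this way for the Ising model. What is new is the rule for
guessing. The proof in~\cite{RSVVY} analyzes the rule of~\cite{BW} on an auxiliary
broadcasting model, using two-step recurrences and a saddle point estimate, and
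then repeats the analysis with error terms for the actual boundary conditions.
With our rule, one induction and one binomial estimate suffice, and they apply
directly to $\mu$.

For the upper bounds, \cite{RSVVY} reduces to a star graph by block dynamics and
then analyzes a coupling in three cases. We instead remove the root and use
induction. This idea goes back to Jerrum et al.~\cite{JSTV}, and the separator
recursion of Chen~\cite{Chen} already gives the same factor $2(1+\lambda)$ per
level that we obtain. Our only contribution to this half is to carry out the
inductive step directly, with no block factorization lemma.

Section~\ref{sec:background} collects standard facts.
Section~\ref{sec:approach} describes the boundary condition and the test
function, and Section~\ref{sec:lower} proves Part~\ref{part:lower}. The upper
bounds are proved in Section~\ref{sec:upper}.

\section{Background}
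\label{sec:background}

The transition matrix of the dynamics is an average of orthogonal projections in
$L^2(\mu)$, so its eigenvalues are nonnegative. Hence $\Trel$ is the maximum, over
nonconstant functions $\varphi$, of the ratio of the variance of $\varphi$ to its
Dirichlet form (see~\cite[Chapter~13]{LPW}). A transition from $\sigma$ to
$\sigma-v:=\sigma\setminus\{v\}$, for $v\in\sigma\setminus L$, has probability
$1/((1+\lambda)n)$. Therefore
\begin{equation}
\label{eq:variational}
\Trel=(1+\lambda)\,n\,\max_{\varphi}\frac{\Var(\varphi)}{D(\varphi)},
\qquad
D(\varphi):=\sum_\sigma\mu(\sigma)\sum_{v\in\sigma\setminus L}
\big(\varphi(\sigma)-\varphi(\sigma-v)\big)^2 .
\end{equation}

We also use the Efron--Stein inequality~\cite[Theorem~3.1]{BLM}. It states that a
function $\varphi$ of finitely many independent random variables satisfies
\begin{equation}
\label{eq:efron-stein}
\Var(\varphi)\le\sum_j\Exp[\Var_j(\varphi)],
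\end{equation}
where $\Var_j$ is the variance in the $j$th variable with the others held fixed.

The \emph{height} of a vertex is its distance to the leaves below it. For
$v\notin L$, let $\mu_v$ be the Gibbs measure on the subtree rooted at $v$, with
the boundary condition inherited from $\Gamma$. Put $q_v=\mu_v(\sigma(v)=1)$ and
$R_v=q_v/(1-q_v)$. For $v$ of height at least $2$, the usual tree recursion reads
\begin{equation}
\label{eq:recursion}
R_v=\lambda\prod_{w\text{ child of }v}\frac1{1+R_w}.
\end{equation}
We will use the Markov property of $\mu$ in the following form. Condition on
$\sigma(v)$ and on any spins outside the subtree of $v$. Then the subtrees of the
children $w$ of $v$ are independent. Their laws are $\mu_w$ if $\sigma(v)=0$, and
$\mu_w(\,\cdot\mid\sigma(w)=0)$ if $\sigma(v)=1$.

\section{Lower Bound Approach}
\label{sec:approach}

By~\eqref{eq:variational}, every test function gives a lower bound. For
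$\varphi=\sigma(r)$ we have $\Var(\varphi)=q_r(1-q_r)$ and $D(\varphi)=q_r$, and
$0<q_r\le\lambda/(1+\lambda)$. So for every activity and every boundary
condition,
\begin{equation}
\label{eq:trivial}
\Trel\ge n .
\end{equation}
This is the lower bound in Part~\ref{part:below}.

For Part~\ref{part:lower} we want a boundary condition under which $\mu$ resembles
the broadcast process. The construction of~\cite[Section~5]{RSVVY} provides one,
and we include its proof in Section~\ref{sec:lower-proofs}.

\begin{lemma}
\label{lem:boundary}
Let $\omega<1$. There is an $\ell=\ell(b,\omega)\ge2$ such that, for every
$h\ge\ell$, some boundary condition on $T_h$ satisfies
\[
\omega(1-\omega)\le q_v\le\omega
\qquad\text{for all $v$ of height at least $\ell$.}
\]
\end{lemma}

Our test function is the label $A_r$ of the root, where labels
$A_v=A_v(\sigma)\in\{0,1\}$ are assigned as follows.
\begin{itemize}
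\item If $v$ has height $\ell$, then $A_v=\sigma(v)$.
\item If $v$ is higher, then $A_v=1$ exactly when at most one child of $v$ has
label $1$.
\end{itemize}

The reason for this rule is as follows. An unoccupied vertex has about $b\omega$
occupied children and an occupied vertex has none, so the labels should follow
the spins. The same is true of the Brightwell--Winkler rule used in~\cite{RSVVY},
which has ``no child'' in place of ``at most one child''. Under that rule,
however, a change in the label of a child passes through $v$ when no other child
has label $1$. This is the \emph{typical} situation at an occupied vertex. Up to
half of the vertices on a path can be occupied, which is the source of the
exponent $\delta/2$. Under our rule, a change passes through $v$ only when exactly
one other child has label $1$. This is unlikely for \emph{both} values of
$\sigma(v)$, so we gain the same factor at every level.

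\section{Lower Bound Above the Threshold: Proof of
Theorem~\ref{thm:main}.\ref{part:lower}}
\label{sec:lower}

In this section $d=b\omega=(1+\delta)\ln b$. If $g(b)\ge\delta$,
then~\eqref{eq:trivial} already gives the result. By the definition of $g$, we may
therefore assume that $b\ge3$, $b\ge2d^2$ and $b^\delta\ge16d^2$. Set
\[
\eps=8d\,\eee^{-d}=8d\,b^{-1-\delta}
\qquad\text{and}\qquad
p=\frac{d-1}{b}.
\]
Our assumptions give
\begin{equation}
\label{eq:small}
d>1,\qquad \omega\le\frac1{2d},\qquad b\eps\le\frac1{2d}.
\end{equation}
Fix $h>\ell$ and the boundary condition of Lemma~\ref{lem:boundary}. All
probabilities refer to $\sigma\sim\mu$. For every $v$ of height at least $\ell$,
\begin{equation}
\label{eq:p}
q_v(1-b\eps)\ \ge\ \omega(1-\omega-b\eps)\ \ge\ \omega(1-1/d)\ =\ p .
\end{equation}

The first lemma says that the labels follow the spins, with room to spare.

\begin{lemma}
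\label{lem:labels}
Every vertex $v$ of height at least $\ell$ satisfies
\begin{equation}
\label{eq:labels}
\Pr[A_v=1\mid\sigma(v)=0]\le\eps,
\qquad
\Pr[A_v=0\mid\sigma(v)=1]\le b\eps .
\end{equation}
Moreover, let $v$ have height greater than $\ell$, fix a set of at least $b-1$
children of $v$, and let $K$ be the number of them with label $1$. Then
\begin{equation}
\label{eq:count}
\Pr[K\le1\mid\sigma(v)=0]\le\eps,
\qquad
\Pr[K\ge1\mid\sigma(v)=1]\le b\eps .
\end{equation}
\end{lemma}

Call a vertex $u$ of height $\ell$ \emph{pivotal} for $\sigma$ if flipping $A_u$,
while keeping the other labels at height $\ell$ and recomputing those above,
changes $A_r$.

\begin{lemma}
\label{lem:pivotal}
Each vertex of height $\ell$ is pivotal with probability at most
$(2d\eps)^{h-\ell}$.
\end{lemma}

Part~\ref{part:lower} follows from these lemmas. Removing a vertex from $\sigma$
can change $A_r$ only if that vertex has height $\ell$ and is pivotal. There are
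$b^{h-\ell}$ vertices of height $\ell$, so Lemma~\ref{lem:pivotal} gives
\[
D(A_r)\le(2bd\eps)^{h-\ell}=\big(16d^2b^{-\delta}\big)^{h-\ell}.
\]
By~\eqref{eq:labels}, \eqref{eq:p} and~\eqref{eq:small},
\[
\Pr[A_r=1]\ge q_r(1-b\eps)\ge p,
\qquad
\Pr[A_r=0]\ge(1-\omega)(1-\eps)\ge\frac14 .
\]
Hence $\Var(A_r)\ge p/4$. Since $p$ and $\ell$ do not depend on $h$, and
$b^h\ge n/2$, Eq.~\eqref{eq:variational} yields
\[
\Trel\ \ge\ \frac{pn}{4}\left(\frac{b^\delta}{16d^2}\right)^{h-\ell}
=\ \Omega\big(n^{1+\delta-g(b)}\big).
\]

\subsection{Proofs.}
\label{sec:lower-proofs}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
For each $i\ge1$ we build two boundary conditions $\Gamma_i^-$ and $\Gamma_i^+$ on
$T_i$, whose root ratios $R_r$ are $x_i$ and $y_i$ respectively, with
$x_i\le\omega\le y_i$. In $\Gamma_1^-$ all leaves are occupied and in $\Gamma_1^+$
none is, so $x_1=0$ and $y_1=\lambda\ge\omega$.

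Given $\Gamma_i^\pm$, place $\Gamma_i^+$ below $k$ children of the root of
$T_{i+1}$ and $\Gamma_i^-$ below the others. By~\eqref{eq:recursion}, the root
ratio is
\[
z_k=\frac{\lambda}{(1+y_i)^{k}(1+x_i)^{b-k}} .
\]
Since $\lambda=\omega(1+\omega)^b$, we have $z_0\ge\omega\ge z_b$. So
$z_{k-1}\ge\omega\ge z_k$ for some $k$. Let $\Gamma_{i+1}^+$ and $\Gamma_{i+1}^-$
be the two corresponding boundary conditions, so that $y_{i+1}=z_{k-1}$ and
$x_{i+1}=z_k$. Then
\[
y_{i+1}-x_{i+1}=x_{i+1}\,\frac{y_i-x_i}{1+x_i}\le\omega\,(y_i-x_i),
\]
and so $x_i$ and $y_i$ both tend to $\omega$.

Under $\Gamma_h^+$, every vertex $v$ of height $i\ge1$ has $R_v\in\{x_i,y_i\}$. As
$i$ grows, both possible values of $q_v$ tend to $\omega/(1+\omega)$, which lies
strictly between $\omega(1-\omega)$ and $\omega$. Any sufficiently large $\ell$
therefore works, for all $h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
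We use induction on the height. At height $\ell$, \eqref{eq:labels} holds because
$A_v=\sigma(v)$. At a higher vertex, \eqref{eq:labels} follows
from~\eqref{eq:count} applied to all $b$ children. So it suffices to
prove~\eqref{eq:count} at $v$, assuming~\eqref{eq:labels} at the children of $v$.

Given $\sigma(v)=1$, every child is unoccupied, and so has label $1$ with
probability at most $\eps$. A union bound gives the second inequality
in~\eqref{eq:count}.

Given $\sigma(v)=0$, the labels of the children are independent. A child $w$ has
label $1$ with probability at least $q_w(1-b\eps)\ge p$, by~\eqref{eq:p}. Thus $K$
stochastically dominates a binomial variable with parameters $b-1$ and $p$, and
\[
\Pr[K\le1\mid\sigma(v)=0]
\le\big(1+(b-2)p\big)(1-p)^{b-2}
\le d\,\eee^{1-d+2p}\le\eps .
\]
Here we used $bp=d-1$, $2p\le2\omega\le1$ and $\eee^2<8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivotal}]
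Let $m=h-\ell$, and let $u_0,u_1,\dots,u_m=r$ be the path from the given vertex to
the root. For $1\le i\le m$, let $K_i$ count the children of $u_i$, other than
$u_{i-1}$, that have label $1$. Flipping the label of $u_{i-1}$ flips the label of
$u_i$ exactly when $K_i=1$. So $u_0$ is pivotal exactly when $K_1=\dots=K_m=1$.

Condition on the spins along the path. By the Markov property the $K_i$ are then
independent, and the law of $K_i$ depends only on $\sigma(u_i)$.
By~\eqref{eq:count}, the conditional probability that $K_i=1$ is at most
$\eps\,b^{\sigma(u_i)}$. Now reveal the spins on the path from the root downwards.
Whatever has been revealed so far, $u_i$ is occupied with probability at most
$q_{u_i}\le\omega$. Hence
\[
\Pr[u_0\text{ is pivotal}]
\le\eps^m\,\Exp\Big[\prod_{i=1}^m b^{\sigma(u_i)}\Big]
\le\eps^m(1+b\omega)^m\le(2d\eps)^m. \qedhere
\]
\end{proof}

\section{Upper Bounds on the Relaxation Time via Removal of the Root}
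\label{sec:upper}

For a forest $G$, let $\mu_G$ be the hard-core measure on $G$ with activity
$\lambda$ and no boundary condition. Define $\Var_G$ and $D_G$ as
in~\eqref{eq:variational}, with the inner sum taken over all $v\in\sigma$.

\begin{lemma}
\label{lem:poincare}
Let $G$ be a forest of rooted trees, each with at most $k$ levels. Then every
function $\varphi$ satisfies
\[
\Var_G(\varphi)\le(2+2\lambda)^k\,D_G(\varphi).
\]
\end{lemma}

Given any boundary condition on $T_h$, delete the leaves and the parents of the
occupied leaves. What remains is a rooted tree $G$ with at most $h$ levels. The
measure $\mu$ is $\mu_G$ together with the fixed spins, and $D=D_G$.
By~\eqref{eq:variational} and Lemma~\ref{lem:poincare},
\[
\Trel\le(1+\lambda)\,n\,(2+2\lambda)^h\le(1+\lambda)\,n^{1+\log_b(2+2\lambda)} .
\]
Now suppose that $b\omega\le d=(1+\delta)\ln b$ with $\delta\ge0$. Then
$\lambda\le\omega\,\eee^{b\omega}\le d\,b^\delta$, so
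\[
\log_b(2+2\lambda)\le\delta+\log_b(2+2d)=\delta+f(b).
\]
The case $\delta=0$ is the upper bound in Part~\ref{part:below}, and the case
$\delta>0$ is Part~\ref{part:upper}. This completes the proof of
Theorem~\ref{thm:main}.

\subsection{Proofs.}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
We use induction on $k$. For $k=0$ the forest is empty and both sides vanish. Let
$k\ge1$. The components of $G$ are independent under $\mu_G$, and $D_G$ is the sum
over the components of their averaged forms $D$. By~\eqref{eq:efron-stein}, it is
therefore enough to treat a single tree $G$, with root $r$.

Conditioned on $r\notin\sigma$, the measure $\mu_G$ becomes $\mu_{G-r}$. Let $a$ be
the mean of $\varphi$ under $\mu_{G-r}$. For $\sigma\ni r$ we have
$\mu_G(\sigma)=\lambda\,\mu_G(\sigma-r)$ and
\[
(\varphi(\sigma)-a)^2\le
2\big(\varphi(\sigma)-\varphi(\sigma-r)\big)^2+2\big(\varphi(\sigma-r)-a\big)^2 .
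\]
Since $\Var_G(\varphi)\le\sum_\sigma\mu_G(\sigma)(\varphi(\sigma)-a)^2$, it follows
that
\[
\Var_G(\varphi)\le
2\sum_{\sigma\ni r}\mu_G(\sigma)\big(\varphi(\sigma)-\varphi(\sigma-r)\big)^2
+(1+2\lambda)\sum_{\sigma\not\ni r}\mu_G(\sigma)\big(\varphi(\sigma)-a\big)^2 .
\]
The second sum equals $\mu_G(r\notin\sigma)\Var_{G-r}(\varphi)$. The forest $G-r$
has at most $k-1$ levels, so by induction this sum is at most
\[
(2+2\lambda)^{k-1}\sum_{\sigma\not\ni r}\mu_G(\sigma)\sum_{v\in\sigma}
\big(\varphi(\sigma)-\varphi(\sigma-v)\big)^2 .
\]
We have now bounded $\Var_G(\varphi)$ by a combination of distinct terms of
$D_G(\varphi)$. Each has coefficient $2$ or $(1+2\lambda)(2+2\lambda)^{k-1}$, and
both are at most $(2+2\lambda)^k$.
\end{proof}

\end{document}
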